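# Multispot solitons and the realization of every pattern of discrete symmetry breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the group self-consistency condition of Ferrando *et al.* is sufficient for the existence of solitons in Kerr photonic crystal fibers. In a triangular fiber, at every sufficiently large propagation constant, each of the 32 irreducible representations of the subgroups of $\mathcal C_{6v}$ is the exact symmetry of infinitely many solitons. Thirty of them are realized by solitons that are linearly stable, under paraxial propagation, against arbitrary perturbations. For the other two, a mirror selection rule makes every real soliton built from well-separated pinned spots unstable. The threshold on the soliton width is uniform in the index contrast.

---

Group theory lists the symmetries that a nonlinear wave may have, but does not say which of them occur. For a medium with point group $G$, Ferrando *et al.* [1] formulated a group self-consistency condition, by which a soliton should belong to a representation of a subgroup $G'\subseteq G$. They noted that it is only necessary. They computed nodal solitons for the single case $\mathcal C_{6v}\to\mathcal C_{2v}$ in a photonic crystal fiber (PCF), and found them unstable against perturbations that leave the representation. The classification was developed in Ref. [2], further clusters in PCFs were computed in Ref. [3], and stable multipoles in optical lattices are known from simulations and experiments [4].

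On the rigorous side, multibump states of periodic media exist under nondegeneracy hypotheses [5]. Ackermann and Weth [6] proved that the positive ones are unstable. They verified the hypotheses for smooth potentials and noncritical powers, which leaves out the planar Kerr law. Stability theories for multibump states cover weakly coupled discrete lattices [7] and one-dimensional periodic media [8]. Solutions with no symmetry exist in a homogeneous medium [9]. To our knowledge, no previous work decides which of the allowed symmetries occur in a PCF, or which occur stably. We address both questions without unverified spectral hypotheses or a tight-binding approximation.

We consider glass of index $n_s$ pierced by air holes, and set $K=1$ in glass and $K=0$ in air. With $u=k_0\sqrt\gamma\,\phi$, the equation of Ref. [1] for a field $\phi e^{i\beta z}$ reads
$$
Tu=K|u|^2u,\qquad T=-\nabla^2+\kappa^2+V(1-K),\tag{1}
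$$
where $\kappa^2=\beta^2-k_0^2n_s^2$ and $V=k_0^2(n_s^2-1)$. A soliton is a nonzero solution in $H^1(\mathbb R^2)$. We prescribe $\beta$, and the solution determines the power.

The air region is open and nonempty. Outside a bounded set it coincides with that of a doubly periodic cladding, described by $K_c\not\equiv1$ and $T_c$. Fiber and cladding are invariant under a finite group $G\subset O(2)$. A *trap* is a center of 3-, 4- or 6-fold rotation of the cladding at positive distance from its air region. We assume that traps exist. They form a $G$-invariant periodic set with finitely many points per cell. The triangular PCF of Ref. [1] has holes of radius $a<\Lambda/2$ at all points of a triangular lattice of pitch $\Lambda$, except at the origin, which is the core. Its traps are the centers of the lattice triangles.

A *pattern* is a subgroup $G'$ together with one of its irreducible representations. The subgroup is $\mathcal C_k$ or $\mathcal C_{kv}$, generated by the rotation $r$ through $2\pi/k$ and, in the second case, a reflection $\sigma$. A soliton *realizes* the pattern if the stabilizer of $|u|$ in $G$ is exactly $G'$ and
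$$
u(gx)=D(g)u(x),\qquad g\in G'.\tag{2}
$$
For a one-dimensional representation, $D$ is its character. For a two-dimensional one, $D(r)=e^{2\pi il/k}$ with $0<l<k/2$, and $D(\sigma)$ is complex conjugation, so that the vortex pair $u,u^*$ spans the representation. An *even mirror* of the pattern is the axis of a reflection $g\in G'$ with $D(g)=1$.

Stability refers to paraxial propagation. In scaled units a perturbation $v$ obeys
$$
i\partial_zv=\mathcal Lv,\qquad \mathcal Lv=Tv-K(2|u|^2v+u^2v^*).\tag{3}
$$
We use the real product $\langle f,h\rangle=\mathrm{Re}\int fh^*$. For real $u$, the operator $\mathcal L$ acts as $L_+=T-3Ku^2$ on $\mathrm{Re}\,v$ and as $L_-=T-Ku^2$ on $\mathrm{Im}\,v$. We call $u$ *linearly stable* if, for every solution of Eq. (3) and all $z$, the $H^1$ distance from $v(z)$ to the phase mode $\mathbb R\,iu$ is at most $C\|v(0)\|_{H^1}$. No symmetry is imposed on $v$.

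Our solutions are *multispot solitons*, defined precisely below. They are close to superpositions of distant narrow beams, or spots, each pinned at a trap or at the core. The result is as follows.

*Given $V_0>0$, there is a $\kappa_0$, depending only on $V_0$ and the geometry of the holes, such that for all $V\ge V_0$ and $\kappa\ge\kappa_0$:*

*(i) Every pattern is realized by infinitely many solitons with $|G'|$ spots.*

*(ii) If each even mirror of a pattern contains a trap, the pattern is realized by infinitely many linearly stable solitons.*

*(iii) A real multispot soliton that is even across a mirror of $G$ containing none of its spots has an exponentially growing mode.*

*(iv) In the triangular PCF, 30 of the 32 patterns are realized by linearly stable solitons. The other two are the representations of $\mathcal C_{2v}$ and $\mathcal C_{6v}$ that are even across the mirrors along the rows of holes and odd across the remaining mirrors. All their real multispot solitons are unstable.*

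We start with a single spot, which solves Eq. (1) for the periodic cladding if it is centered at a trap, and for the fiber if it is centered at the core of the triangular PCF. We claim that *for large $\kappa$ there is a positive solution $u$, invariant under the symmetries fixing its center, such that*
$$
L_+\text{ is invertible with exactly one negative eigenvalue, and }\langle u,L_+^{-1}u\rangle<0.\tag{4}
$$
These are the spectral and slope conditions, studied for narrow lattice solitons in Ref. [10]. Both are marginal in uniform glass, so they are decided by exponentially small effects of the holes. We do not assume that the holes are a weak potential.

Put the center at the origin, at distance $d$ from the air, and measure lengths in units of $1/\kappa$. The air then lies outside the disc of radius $\rho=\kappa d$. Replace the coefficient $\kappa^2$, now equal to 1, by $\mu\in[0.95,1.05]$. Thus $T=T_0+U$, with $T_0=-\nabla^2+\mu$ and $U=\kappa^{-2}V(1-K)$. Let $Q$ be the positive radial soliton of $T_0Q=Q^3$, which decays like $|x|^{-1/2}e^{-\sqrt\mu|x|}$. The operator $L^0=T_0-3Q^2$ has one negative eigenvalue, and its kernel is spanned by $\partial_1Q,\partial_2Q$ [11].

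Let $X_\pm$ be the real spaces with norms $\|f\|_\pm=\|e^{\pm0.9|x|}f\|_2$, and put $\eta=e^{-1.8\rho}$. Throughout the proof of (4), constants are independent of $\kappa$ and $V$. The kernel of $T^{-1}$ lies between zero and that of $T_0^{-1}$. Hence both operators are bounded on $X_+$, and they send $f$ to a function bounded by $C\|f\|_+e^{-0.9|x|}$. Completing the square shows that $B=T_0^{-1}-T^{-1}$ satisfies
$$
\langle f,Bf\rangle=\min_v\big\{\langle T_0^{-1}f-v,\,T_0(T_0^{-1}f-v)\rangle+\langle v,Uv\rangle\big\}\ge0.\tag{5}
$$
Taking for $v$ the function $T_0^{-1}f$ cut off between radii $\rho-1$ and $\rho$ gives $\langle f,Bf\rangle\le C\eta\|f\|_+^2$. By the Cauchy–Schwarz inequality, $\|Bf\|_-\le C\eta\|f\|_+$.

For a lower bound at $\mu=1$, drop the gradient term in Eq. (5) and minimize pointwise. The unscaled air region contains a fixed disc within distance $1.2d$ of the center, so for large $\kappa$
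$$
\mathcal I\equiv\langle Q^3,BQ^3\rangle\ge\int\frac{U}{1+U}\,Q^2\ge e^{-3\rho}\gg\eta^{1.8}.\tag{6}
$$

With $u=T^{-1}f$, Eq. (1) becomes $f=\mathcal N(f)\equiv K(T^{-1}f)^3$. Multiplication by $e^{-1.8|x|}$ maps $X_-$ onto $X_+$, and this factor is at most $\eta$ in air. Therefore $\mathcal N$ differs from $\mathcal N_0(f)=(T_0^{-1}f)^3$ by $O(\eta)$ in $C^1$ on bounded subsets of $X_+$. The operator $\mathcal N_0'(Q^3)=3Q^2T_0^{-1}$ is compact. Its eigenspace for the eigenvalue 1 is spanned by $h_j=\partial_j(Q^3)$, and contains no nonzero function invariant under the rotation about the center. The implicit function theorem gives a locally unique invariant solution $f=Q^3+O(\eta)$. Its $\mu$-derivatives of each order are bounded uniformly.

The correction $w=u-Q=T_0^{-1}(f-Q^3)-Bf$ is $O(\eta)$ in $X_-$. Consider an integral of four factors, each bounded in $X_+$ and pointwise by $Ce^{-0.9|x|}$. Inserting or removing $K$ changes it by $O(\eta^2)$. The integral is itself $O(\eta^2)$ if two factors are $O(\eta)$ in $X_-$. For $Y=Q$ or $Y=\nabla^2Q$, these two rules give $\langle f-Q^3,Y\rangle=\langle3Q^2w,Y\rangle+O(\eta^2)$, that is,
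$$
\langle w,L^0Y\rangle=-\langle BQ^3,T_0Y\rangle+O(\eta^2).\tag{7}
$$

Inside the disc $|x|<\rho$, the kernel $B(x,y)$ is annihilated by $T_0$ in each variable. Its circular means are thus multiples of the Bessel function $I_0(\sqrt\mu|x|)$. Put $b(\mu)=B(0,0)$ and $M(f)=\int f\,I_0(\sqrt\mu|x|)$. For radial functions supported in the disc, $\langle f_1,Bf_2\rangle=bM(f_1)M(f_2)$, and in particular $b=O(\eta)$. For radial functions bounded by $CQ^3$ the same formula holds up to $O(\eta^2)$, because their tails contribute $O(\eta)$ to the $X_+$ norm and to $M$.

Now $L^0Q=-2Q^3$ and $L^0\nabla^2Q=6Q|\nabla Q|^2$. Also $M(\nabla^2(Q^3))=\mu M(Q^3)$, and by scaling $M(Q^3)=M_1\sqrt\mu$ with $M_1>0$. Equation (7) therefore gives, up to $O(\eta^2)$,
$$
2\langle w,Q^3\rangle=\mathcal I,\qquad 6\langle w,Q|\nabla Q|^2\rangle=-\mu\mathcal I,\qquad \mathcal I=M_1^2\,\mu\, b(\mu).\tag{8}
$$

To prove the first half of (4), set $\mu=1$. The operator $\mathcal N'(f)=3Ku^2T^{-1}$ has the same nonzero eigenvalues as the self-adjoint operator $3KuT^{-1}Ku$. By the Birman–Schwinger principle, those above 1 count the negative eigenvalues of $L_+$, and those equal to 1 count its kernel. The leading eigenvalues of $\mathcal N_0'(Q^3)$ are $3,1,1$, and the rest are smaller. Since $\mathcal N'(f)f=3f$, the top one remains exactly 3. Thus $L_-\ge0$, its ground state is $u$, and $u>0$.

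The next two eigenvalues remain equal, because the rotation acts irreducibly on their real two-dimensional spectral subspace. Their unperturbed right and left eigenvectors are $h_j$ and $\partial_jQ$. By first-order perturbation theory, their shift $\delta$ satisfies
$$
\delta\sum_j\langle\partial_jQ,h_j\rangle=6\langle w,Q|\nabla Q|^2\rangle-\sum_j\langle h_j,Bh_j\rangle+O(\eta^2)\le-\mathcal I+O(\eta^2).
$$
The sum on the left is positive, so Eq. (6) gives $\delta<0$, as required.

For the second half we use the action $S(u)=\frac12\langle u,Tu\rangle-\frac14\int K|u|^4$. Along the family it equals $s(\mu)=\frac14\int Ku^4$, and
$$
s'=\tfrac12\|u\|_2^2,\qquad s''=-\langle u,L_+^{-1}u\rangle .
$$
By Eq. (8) and the scaling of $Q$, we have $s=s_0\mu+\frac12M_1^2\mu b(\mu)+O(\eta^2)$ with $s_0$ constant. Moreover $b(\mu)=\int_0^\infty e^{-\mu t}\omega(t)\,dt$, where $\omega$ is the difference of the heat kernels of $-\nabla^2$ and $-\nabla^2+U$ at $(0,0)$. In the Feynman–Kac formula only Brownian loops that leave the disc contribute to $\omega$, so
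$$
0\le4\pi t\,\omega(t)\le\min\{1,\,4e^{-\rho^2/2t}\}.
$$
The remainder in $s$ is therefore $O(\eta^2)$ with a uniformly bounded twentieth derivative. By the Landau–Kolmogorov inequality, its second derivative is $O(\eta^{1.8})$. At $\mu=1$,
$$
(\mu b)''=\int_0^\infty(t^2-2t)e^{-t}\omega(t)\,dt\ge3b-O(e^{-\rho^2/7}),
$$
since $t^2-2t\ge3$ for $t\ge3$. Hence $s''(1)\ge\frac32\mathcal I-O(\eta^{1.8})>0$, and (4) is proved.

We now return to the original units and fix $\kappa$ and $V$, on which constants may depend. The interaction of spots is governed by the Green function $\Gamma$ of $T_c$. Write $\hat\Gamma=\min(\Gamma,1)$. Harnack's inequality on a small circle about $y$, and the maximum principle outside it, give
$$
\hat\Gamma(x,x')\ge c\,\hat\Gamma(x,y)\hat\Gamma(y,x').
$$
So $-\log[c\hat\Gamma(e,0)]$ is subadditive in the lattice vector $e$. It is also even and at least $\kappa|e|-C$. The usual subadditivity argument (compare Ref. [12]) yields a $G$-invariant norm $\nu$ with
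$$
\log\hat\Gamma(x,x')=-\nu(x-x')+o(|x-x'|).\tag{9}
$$
Combining the last two formulas,
$$
\hat\Gamma(x+y,x'+y')\le C\,\hat\Gamma(x,x')\,e^{1.1\nu(y)+1.1\nu(y')}.\tag{10}
$$

For $0<t<1$ one has $T_c\Gamma^t\ge(1-t)\kappa^2\Gamma^t$ away from the pole. Suppose that a soliton obeys the cladding equation and $|u|^2\le(1-t)\kappa^2$ outside fixed discs about points $x_j$. The maximum principle then gives
$$
|u|\le C\sum_j\hat\Gamma(\cdot,x_j)^t.\tag{11}
$$
A single spot $u_j$ centered at $x_j$ lies between two positive multiples of $\hat\Gamma(\cdot,x_j)$. The lower bound holds because $u_j$ is a supersolution far from $x_j$. The upper bound follows by inserting Eqs. (10) and (11) in $u_j=T_c^{-1}(T_cu_j)$.

Next we superpose $N$ spots, by a Lyapunov–Schmidt reduction of the kind used for multibump states [5–7]. Let $\Psi_\theta=\sum_je^{i\theta_j}u_j$, with the core spot, if present, numbered last. Let $R$ be the least $\nu$-distance between distinct points of the set $\{0,x_1,\dots,x_N\}$. A *multispot soliton* is a solution for which $\|u-\Psi_\theta\|_{H^1}+1/R$ is sufficiently small, given $N$. Below, $o(1)$ refers to this limit.

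A partition of unity with gradients $O(1/R)$ splits the quadratic form of $\mathcal L$, up to $o(1)$, into the forms of the single spots and that of $T\ge\kappa^2$. The eigenvalues of $\mathcal L$ below a small fixed positive level, and their eigenspaces, therefore converge to those of the single spots. There are $N$ negative ones bounded away from zero, and $N$ near zero, associated with the functions $a_j=ie^{i\theta_j}u_j$. We call this the localization argument.

In particular, $\mathcal L$ is uniformly invertible on the orthogonal complement of the $a_j$. So there is a unique small $w_\theta$ in this complement with $S'(\Psi_\theta+w_\theta)\in\mathrm{span}\{a_j\}$. Critical points of $F(\theta)=S(\Psi_\theta+w_\theta)$ are solitons. By uniqueness, the construction commutes with $G$, with a common phase shift and with conjugation. At a critical point, the derivatives $\partial_{\theta_j}(\Psi_\theta+w_\theta)$ are $\mathcal L$-orthogonal to the complement. Writing ind for the number of negative eigenvalues, we obtain
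$$
\operatorname{ind}\mathcal L=N+\operatorname{ind}F'',\qquad \dim\ker\mathcal L=\dim\ker F''.\tag{12}
$$

Each term of the residual $S'(\Psi_\theta)$ contains two different spots, or a cladding spot restricted to the bounded set where $K\ne K_c$. By Eq. (9) and the triangle inequality, the residual and $w_\theta$ are $O(e^{-0.96R})$, with their $\theta$-derivatives. Thus $F=S(\Psi_\theta)+O(e^{-1.9R})$. In $S(\Psi_\theta)$, the quartic terms in which no spot occurs three times are also $O(e^{-1.9R})$, and so are products of two cladding spots over that bounded set. Using the equation of $u_j$ in the remaining terms gives, in $C^2$,
$$
F=\text{const}-\sum_{i<j}J_{ij}\cos(\theta_i-\theta_j)+O(e^{-1.9R}),\qquad J_{ij}=\int K_cu_i^3u_j.\tag{13}
$$
For spots, $J_{ij}=e^{-(1+o(1))\nu(x_i-x_j)}>0$.

The derivation of Eqs. (12) and (13) also applies when cladding spots are replaced by copies of a fixed real cladding soliton whose linearization has only the phase mode in its kernel. It uses only the upper bound (11). The term $N$ in Eq. (12) then becomes the sum of the indices of the constituents.

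Statement (i) now follows. Take a trap $x$ far from the origin and from all mirrors of $G$, and place spots on the orbit $G'x$. This set has stabilizer exactly $G'$. The phases compatible with Eq. (2) form a circle, parametrized by the phase at $x$. This circle is the fixed set of a finite group of isometries preserving $F$, so a maximum of $F$ on it is a critical point on the whole torus. There are infinitely many choices of $x$.

We turn to stability, and claim that *a multispot soliton with $\operatorname{ind}\mathcal L=2N-1$ is linearly stable.* By Eq. (12), this covers every local maximum of $F$ that is nondegenerate apart from the common phase. It is the continuum counterpart of the Krein-signature rule for lattices [7].

The flow of $\mathcal A=-i\mathcal L$ conserves $\langle v,\mathcal Lv\rangle$ and the symplectic form $\Omega(v,v')=\langle iv,v'\rangle$. Let $b_j=e^{i\theta_j}L_{+,j}^{-1}u_j$, where $L_{+,j}$ is the operator of the $j$th spot, and let $E_0=\mathrm{span}\{a_j,b_j\}$. Then
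$$
\mathcal Aa_j=o(1),\qquad \mathcal Ab_j=-a_j+o(1).
$$
By (4), $\Omega$ is uniformly nondegenerate on $E_0$. For one spot, (4) also implies that $L_+$ is coercive on $u_j^\perp$ and that $L_-$ is coercive on $(L_{+,j}^{-1}u_j)^\perp$. By localization, $\langle v,\mathcal Lv\rangle\ge c\|v\|_{H^1}^2$ on the $\Omega$-complement $E_0'$ of $E_0$.

Write $\mathcal A$ in blocks on $E_0\oplus E_0'$. The off-diagonal blocks and $\mathcal A_{11}^2$ are $o(1)$, and $\mathcal A_{22}^{-1}$ is bounded by the Lax–Milgram theorem. The graph of $Z:E_0\to E_0'$ is invariant when
$$
Z-\mathcal A_{22}^{-1}Z\mathcal A_{11}=\mathcal A_{22}^{-1}(Z\mathcal A_{12}Z-\mathcal A_{21}).
$$
The map $Z\mapsto\mathcal A_{22}^{-1}Z\mathcal A_{11}$ has square $o(1)$. So the left side is boundedly invertible, and contraction gives a solution $Z=o(1)$.

Its graph $E$ and the $\Omega$-complement $E'$ are invariant and $\mathcal L$-orthogonal, and $\mathcal L$ is still coercive on $E'$. The $2N$-dimensional space $E$ must therefore carry all $2N-1$ negative directions, as well as the kernel vector $iu$. The conserved form is thus positive definite on $E'$ and negative definite on $E/\mathbb R\,iu$. It bounds both components of $v(z)$, which proves the claim.

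To prove (ii) we need such a maximum with each prescribed symmetry. Call an open or closed polygon a *chain* if its sides have $\nu$-lengths in $[R,1.1R]$ and all other distances between its vertices are at least $1.9R$. For spots on a chain, put $\delta_j=\theta_{j+1}-\theta_j-\pi$ and $J_j=J_{j,j+1}$. Then
$$
F=\text{const}+\sum_jJ_j\cos\delta_j+O(e^{-1.8R}),\tag{14}
$$
where $J_{\min}\ge e^{-1.11R}$ and $q\equiv J_{\min}/J_{\max}\ge e^{-0.12R}$. Alternating signs, $\delta_j=0$, give an exact critical point because of the conjugation symmetry. By Eq. (14) it is a nondegenerate maximum modulo the common phase. Hence *every alternating chain with $R$ large is linearly stable*.

Choose a smooth star-shaped closed curve whose stabilizer in $G$ is exactly $G'$. A circle with equal small bumps at the $G'$-images of a generic point will do. Parametrize it by $t\in\mathbb R/2\pi\mathbb Z$, proportionally to $\nu$-arclength, so that $r$ acts as $t\mapsto t+2\pi/k$ and $\sigma$, if present, as $t\mapsto-t$. Mark the $N=km$ points
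$$
t_j=2\pi(j+\tau)/N,\qquad \tau\in\{0,\tfrac12\}.
$$
As $m\to\infty$, the ratios of side lengths tend to 1, and all other distances are at least $2-o(1)$ side lengths. Fix a large $m$, of either parity. Dilate the polygon and move its vertices to traps, equivariantly and by bounded amounts. This is possible if every mirror of $G'$ carrying a vertex contains a trap, since it then contains a periodic row of them. All large dilations give chains with stabilizer $G'$.

For a real character, use the signs $(-1)^j$. They give $D(r)=(-1)^m$ and $D(\sigma)=(-1)^{2\tau}$, so $m$ and $\tau$ can be chosen to produce any real character, and $N$ is then even. Vertices lie only on even mirrors, which contain traps by hypothesis.

The other patterns have $D(r)=e^{i\alpha}$ nonreal, and we choose the data as follows.

* For $\mathcal C_k$, choose the parity of $m$ so that $\alpha\equiv m\pi+\vartheta \pmod{2\pi}$ with $0<|\vartheta|\le\pi/2$. By conjugation we may assume $\vartheta>0$.
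* For $\mathcal C_{kv}$, take $m$ even, $\tau=\frac12$ and $\vartheta=\alpha\in(0,\pi)$. No vertex lies on a mirror of $G'$. Before dilating, slide the ends of each side that crosses such a mirror toward each other by 2% of its length. The smallest coupling then belongs to a side that crosses no mirror, so it occurs at least twice among $J_1,\dots,J_m$.

In both cases we solve the constant-current conditions
$$
J_j\sin\delta_j=\mathcal J,\qquad\delta_1+\dots+\delta_m=\vartheta,\qquad0<\delta_j<\pi/2.
$$
As $\mathcal J$ increases from 0 to $J_{\min}$, the sum increases past $\pi/2$ in the first case and past $\pi$ in the second, so a solution exists. In the first case every $\delta_j$ is at least $q\sin(\vartheta/m)$. In the second, every $\delta_j$ is at most $\vartheta/2$. Either way, $\delta_j\le\pi/2-cq$.

The phases close up around the chain, since $k(m\pi+\vartheta)\equiv k\alpha\equiv0$. They form a critical point of the sum in Eq. (14). On a ball of radius $c'q$ about it, in the variables $\delta_j$ with fixed total, the Hessian of that sum is at most $-c''qJ_{\min}$. The remainder is $o(q^2J_{\min})$. Hence $F$ has exactly one critical point in the ball, a nondegenerate maximum. By uniqueness it is invariant under the permutations of the $\delta_j$ induced by $G'$. This gives $\theta_{j+m}\equiv\theta_j+\alpha$ and, for $\mathcal C_{kv}$ with a suitable common phase, $\theta_{-j-1}\equiv-\theta_j$. These relations are Eq. (2), and (ii) is proved.

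Statement (iii) rests on an index mismatch of the type introduced by Jones and Grillakis [13]. The spots come in mirror pairs, so localization can be applied separately to even and odd functions. On odd functions, $L_+$ is invertible with $N/2$ negative eigenvalues. On even functions, $L_-$ has $N/2$ eigenvalues below a fixed positive level. One of them is zero, since $L_-u=0$, so fewer than $N/2$ are negative.

It follows that $L_-$ has fewer than $N/2$ nonpositive odd eigenvalues. Otherwise, reversing the sign of the odd eigenfunctions on one side of the mirror would give an $N/2$-dimensional space of even functions on which $L_-\le0$. Some nonzero element would be orthogonal to all negative eigenfunctions, and would therefore lie in $\ker L_-$. Its value and normal derivative would both vanish on the mirror, contradicting unique continuation.

On odd functions, $L_-+\lambda^2L_+^{-1}$ thus has fewer than $N/2$ negative eigenvalues for small $\lambda>0$, and at least $N/2$ for large $\lambda$. Its essential spectrum stays in $[\kappa^2,\infty)$. So it has a null vector $v_2$ at some $\lambda>0$. Then $e^{\lambda z}(\lambda^{-1}L_-v_2+iv_2)$ solves Eq. (3), which proves (iii).

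We now specialize to the triangular PCF. Up to conjugacy, the subgroups of $\mathcal C_{6v}$ are $\mathcal C_1,\mathcal C_2,\mathcal C_3,\mathcal C_6$, two copies of $\mathcal C_{1v}$, $\mathcal C_{2v}$, two copies of $\mathcal C_{3v}$, and $\mathcal C_{6v}$. They have
$$
1+2+3+6+2\cdot2+4+2\cdot3+6=32
$$
irreducible representations. The three *row mirrors*, which run along rows of adjacent holes, contain no traps. The other three mirrors do. Six patterns have an even row mirror, and (ii) covers the other 26.

Two of the six are the exceptions named in (iv). They also have an odd mirror, which forbids a spot in the core, so (iii) applies. The remaining four are trivial representations. For $\mathcal C_{6v}$ we take the core spot alone. For $\mathcal C_{2v}$ and $\mathcal C_{1v}$ we take the alternating chain $x,0,\sigma x$, where $\sigma$ is the reflection in a row mirror. The distant trap $x$ lies on the perpendicular mirror in the first case, and at a small fixed angle from it in the second.

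The last pattern is the trivial representation of the group $\mathcal C_{3v}$ generated by two row reflections $\sigma_1,\sigma_2$. Their axes are spanned by lattice vectors $e_1,e_2$ at $60^\circ$. The difficulty is that a hexagon of in-phase spots has sides as long as its radius, so its destabilizing couplings compete with those to the core. We cancel the former by interference.

Two facts about $\Gamma$ are needed. Let $e$ be a lattice vector along a row and $\mathbf n$ a unit normal to it. If $x-x'=h\mathbf n+O(1)$ and $h\to\infty$, then
$$
\Gamma(x+y,x')\le C\,\Gamma(x,x')e^{-\kappa\,\mathbf n\cdot y}\quad(\mathbf n\cdot y\ge0),\qquad\frac{\Gamma(x+e,x')}{\Gamma(x,x')}\to1.\tag{15}
$$
The cladding has mirrors parallel to $\mathbf n$ at spacing $\Lambda/2$. Reflecting a point in one of them to the side of $x'$ does not decrease $\Gamma(\cdot,x')$, since the difference is a Dirichlet Green function of a half-plane. Repeated reflection and Harnack's inequality prove the bound for $\mathbf n\cdot y=0$. The maximum principle extends it to $\mathbf n\cdot y>0$.

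For the ratio, translate $x$ into a fixed cell. Along a subsequence, $\Gamma(\cdot,x')/\Gamma(x,x')$ converges to a positive solution $\psi$ of $T_c\psi=0$ that is bounded on a line parallel to $e$. We follow Agmon [14]. Every positive solution satisfies $\psi(\cdot+e)\le C\psi$ by Harnack's inequality, so an extremal one is multiplied by a constant under this translation. By Choquet's theorem our $\psi$ is a mixture of extremal solutions. Boundedness in both directions along the line forces almost all of these constants to be 1. Thus $\psi(\cdot+e)=\psi$, which completes Eq. (15).

Choose an open chain of lattice vectors $y_0=0,y_1,\dots,y_m$, with $m\ge3$ odd, such that $y_1$ lies on the ray of $e_1$, $y_m$ on the ray of $e_2$, and $y_2,\dots,y_{m-1}$ strictly between the rays. To obtain it, finely subdivide a smooth simple arc that leaves the origin tangent to $e_1$, runs between the rays and ends on the second. Then move $y_1$ onto the first ray, approximate by rational points and dilate.

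Let $p$ be a trap on the bisector of the rays. For a large integer $\ell$, let $\varphi$ be the soliton of the periodic cladding with signs $(-1)^j$ at $x_j=p+\ell y_j$. Its linearization has index $2m+1$ and only the phase mode in its kernel. By elliptic regularity, $\varphi-\sum(-1)^ju_j\to0$ uniformly as $\ell\to\infty$, and Eq. (11) holds uniformly in $\ell$. Therefore
$$
K_c\varphi^3=\sum_j(-1)^jf_j+\tilde f,\qquad f_j=K_cu_j^3,\qquad|\tilde f|\le\varepsilon_\ell\sum_je^{-2\nu(\cdot-x_j)}.\tag{16}
$$
Here and below $\varepsilon_\ell$ denotes a quantity independent of $p$ that tends to zero as $\ell\to\infty$.

Superpose the six $\mathcal C_{3v}$-images of $\varphi$ with the core spot $u_c$, and send $p$ to infinity along the bisector by lattice translations. The images of $p$ form a regular hexagon. By symmetry and Harnack's inequality, $\Gamma(p,\sigma_ip)$ is comparable to $\Gamma_0=\Gamma(p,0)$. With $r$ the rotation through $60^\circ$, the vectors $p-r^2p$ and $p-r^{-2}p$ have equal norm and sum $3p$. Nonadjacent vertices are thus at distance at least $\frac32\nu(p)$. Up to $o(\Gamma_0)$, Eq. (13) retains only the coupling $J_c$ to the core and the couplings $J^{(1)},J^{(2)}$ across the two kinds of rays.

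In $J_c=\int K_c\varphi^3u_c$, the term $f_0$ contributes at least $c\Gamma_0$. The bisector is normal to a row, so by Eqs. (10), (15) and (16) the other terms contribute at most $\varepsilon_\ell\Gamma_0$. Hence $J_c\ge(c-\varepsilon_\ell)\Gamma_0$.

The coupling across the first ray is
$$
J^{(1)}=\iint(K_c\varphi^3)(x)\,\Gamma(x,\sigma_1x')\,(K_c\varphi^3)(x')\,dx\,dx'.
$$
Replacing $\Gamma$ by $\hat\Gamma$ changes it by $o(\Gamma_0)$. Let $\mathbf n$ be the inward normal of the first ray. Periodicity and Eq. (15) give $\Gamma(x_i,\sigma_1x_j)\le C\Gamma_0e^{-\kappa\ell\,\mathbf n\cdot(y_i+y_j)}$. By Eq. (10), all terms involving $\tilde f$, or $f_j$ with $j\ge2$, total at most $\varepsilon_\ell\Gamma_0$. What remains is the same integral for $f_0-f_1$. Since $f_1$ is a translate of $f_0$ along the row, this integral is $o(\Gamma_0)$ by the ratio limit in Eq. (15) and dominated convergence. The same argument applies to $J^{(2)}$, with $f_0-f_m$.

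Taking first $\ell$ and then $p$ large, we obtain $|J^{(i)}|<J_c/8$. Equal phases on the six chains and the opposite phase in the core then give a nondegenerate maximum of $F$. The resulting soliton has $N=6(m+1)+1$ spots and index
$$
6(2m+1)+1+6=2N-1,
$$
so it is linearly stable. Its symmetry is exactly $\mathcal C_{3v}$, because the chain is not symmetric about the bisector. This completes the proof of (iv).

The selection rule separates the two dipole symmetries, called *S* and *A* in Ref. [1], which are degenerate in the linear fiber. Two distant spots of opposite sign at $\pm x$ give a soliton that changes sign. Then $L_-$ has a negative eigenvalue, the index is $3=2N-1$, and the soliton is stable. With $x$ on a mirror, this is the dipole whose nodal line runs along a row of holes. The dipole with the perpendicular nodal line is one of the two exceptions. The obstruction disappears when the origin is itself a trap of the cladding, as for a honeycomb of holes centered on a hexagon. Every mirror then contains traps, and all patterns have stable solitons.

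Since $\kappa_0$ does not grow with $V$, the result includes the weakly nonlinear range $\kappa\ll k_0$ when the pitch is large enough compared with the wavelength. We have not computed $\kappa_0$. The stability established is linear and paraxial. Statement (iii) concerns real multispot solitons, and does not exclude stable solitons of another kind with the two exceptional symmetries. In particular, it says nothing about the low-power branches guided by the core.
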